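\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ch}{\operatorname{Ch}}

\begin{document}

\title[A short proof of the BBM formula]{A short proof of the Bourgain-Brezis-Mironescu formula in metric spaces with Euclidean tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of G\'orny's Bourgain-Brezis-Mironescu formula on doubling metric measure spaces with a $(1,p)$-Poincar\'e inequality and Euclidean tangents. Cheeger's differentiation theory is replaced by an elementary estimate, valid at every point where the tangent is Euclidean. Apart from basic real analysis, the proof relies only on the equivalence of the standard definitions of the Sobolev space.
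\end{abstract}

\maketitle

\section{Motivations}

This paper concerns the exact limit of averaged difference quotients of Sobolev functions on a metric measure space. The model result is the following formula from \cite{BBM}.

\begin{theorem}[Bourgain, Brezis, Mironescu]
Let $\Omega\subset\R^N$ be bounded and smooth, let $1<p<\infty$, and let $\rho_n\ge0$ be radial functions of integral one whose mass concentrates at the origin. Then every $f\in W^{1,p}(\Omega)$ satisfies
\[
\lim_{n\to\infty}\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^p}\,\rho_n(x-y)\,dx\,dy=K_{p,N}\int_\Omega|\nabla f|^p\,dx,
\]
with a constant depending only on $p$ and $N$.
\end{theorem}

On a metric measure space $(X,d,\nu)$ it is natural to average over balls and to study
\[
D_rf(x)=\frac1r\bigg(\fint_{B(x,r)}|f(y)-f(x)|^p\,d\nu(y)\bigg)^{1/p}.
\]
If $\nu$ is doubling and a Poincar\'e inequality holds, functionals of this kind characterise Sobolev and BV functions; see for example \cite{dMS,MMS}. An exact formula needs more information about the space at small scales. G\'orny \cite[Theorem 3.5]{Gor} obtained one when the tangents are Euclidean. Put
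\[
C_{p,N}=\fint_{B(0,1)}|z\cdot e|^p\,d\mathcal L^N(z),
\]
where $e\in\R^N$ is a unit vector. We give a new proof of his result.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\it Let $1<p<\infty$, and let $(X,d,\nu)$ be complete, separable and doubling, with a $(1,p)$-Poincar\'e inequality. Assume that $X$ has a Euclidean tangent of dimension $N$ at $\nu$-a.e.\ point. If $f\in W^{1,p}(X,d,\nu)$, then $D_rf\to C_{p,N}^{1/p}|\nabla f|_{*,p}$ in $L^p(X,\nu)$ as $r\to0$. In particular,
\[
\lim_{r\to0}\frac1{r^p}\int_X\fint_{B(x,r)}|f(x)-f(y)|^p\,d\nu(y)\,d\nu(x)=C_{p,N}\Ch_p(f).
\]}

The proof in \cite{Gor} rests on Cheeger's theorem that blow-ups of a Lipschitz function are generalised linear at almost every point \cite[Theorem 10.2]{Che}. So do the related results of Han and Pinamonti \cite{HP} and of Brena and Pinamonti \cite{BP}. Gigli and Tyulenev \cite{GT} and Oleinik \cite{Ole} treat metric-valued maps, including convergence of the energy densities, under the assumption that the space is strongly rectifiable.

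We do not differentiate any function on $X$. Instead we compare two slopes of a Lipschitz function at a point: its asymptotic Lipschitz constant $L$, and the rate $s\le L$ at which it both rises and falls at all small scales. Where the tangent is Euclidean, the function is trapped between two cones, and so is linear up to an error controlled by $L-s$. Since $s$ is an upper gradient, $L-s$ tends to zero in $L^p$ along a sequence of Lipschitz functions that realises the Cheeger energy. The same estimate, applied to midpoints, shows that this sequence is Cauchy in the Sobolev norm, and the theorem follows.

Several ingredients have precedents. The outline (a pointwise statement, a uniform bound, an approximation) is that of \cite{BBM,Gor}. Trapping between cones is a finite-scale form of the comparison with Busemann functions in \cite[Theorem 8.11]{Che}. It also underlies the classical fact that a Lipschitz function on $\R^N$ is differentiable wherever a two-sided directional derivative equals its Lipschitz constant; see \cite{Fit}. The use of midpoints is the usual uniform convexity argument. The closest work in method that we know is that of N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS}, who combine density in energy with blow-ups along curves to prove that $W^{1,2}$ is a Hilbert space when the tangents split.

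Section \ref{sec:prelim} fixes the definitions and states the one theorem that we quote. Section \ref{sec:proof} contains the proof. Section \ref{sec:comments} compares it with the original one and lets the dimension vary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces on a metric space}

Throughout, $1<p<\infty$, the space $(X,d)$ is complete and separable, and $\nu$ is a Borel measure that is positive and finite on balls. Balls are open, and $\|\cdot\|_p$ is the norm of $L^p(X,\nu)$. The slope and the asymptotic Lipschitz constant of a Lipschitz function $h$ are
\begin{align*}
\Lip(h)(x)&=\limsup_{y\to x}\frac{|h(y)-h(x)|}{d(x,y)},\\
\Lip_a(h)(x)&=\lim_{t\to0}\ \sup_{y\ne y'\in B(x,t)}\frac{|h(y)-h(y')|}{d(y,y')};
\end{align*}
both are zero at isolated points. The space is \emph{doubling} if $\nu(B(x,2t))\le c_D\,\nu(B(x,t))$ for all $x$ and $t>0$. It has a \emph{$(1,p)$-Poincar\'e inequality} if, for all balls and all Lipschitz $h$,
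\begin{equation}\label{eq:PI}
\fint_{B(x,t)}\Big|h-\fint_{B(x,t)}h\,d\nu\Big|\,d\nu\le c_P\,t\,\bigg(\fint_{B(x,\Lambda t)}\Lip(h)^p\,d\nu\bigg)^{1/p}.
\end{equation}

A function $f\in L^p(X,\nu)$ belongs to $W^{1,p}(X,d,\nu)$ if it is the $L^p$-limit of Lipschitz functions whose slopes converge weakly in $L^p$. Among all weak limits of slopes obtained in this way there is one of least norm, the minimal relaxed slope $|\nabla f|_{*,p}$. The Cheeger energy is $\Ch_p(f)=\int_X|\nabla f|_{*,p}^p\,d\nu$.

A Borel function $g\ge0$ is an \emph{upper gradient} of $h$ if $|h(\gamma(1))-h(\gamma(0))|\le\int_\gamma g$ for every rectifiable curve $\gamma:[0,1]\to X$. Relaxing upper gradients, slopes or asymptotic Lipschitz constants leads to the same energy. This is the theorem of Ambrosio, Gigli and Savar\'e \cite[Sections 7 and 8]{AGS}; see also \cite[Theorem 1.1]{EB} for a direct proof of part (a) below. It involves no doubling condition, Poincar\'e inequality or tangents.

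\begin{theorem}\label{thm:AGS}
Let $f\in W^{1,p}(X,d,\nu)$.
\begin{enumerate}
\item[(a)] There are Lipschitz functions $f_n$ with bounded support such that $f_n\to f$ and $\Lip_a(f_n)\to|\nabla f|_{*,p}$ in $L^p(X,\nu)$.
\item[(b)] If $h_k\to f$ in $L^p(X,\nu)$ and $g_k$ is an upper gradient of $h_k$, then $\Ch_p(f)\le\liminf_k\|g_k\|_p^p$.
\end{enumerate}
\end{theorem}

\subsection{Tangents of a metric space}

Fix $x\in X$ and an integer $N\ge1$. Let $\nu_r=\nu/\nu(B(x,r))$, and let $\lambda$ be the multiple of $\mathcal L^N$ that gives mass one to the unit ball. As in \cite{Gor}, we say that $X$ has a \emph{Euclidean tangent of dimension $N$ at $x$} if $(X,x,r^{-1}d,\nu_r)$ converges to $(\R^N,0,|\cdot|,\lambda)$ in the pointed measured Gromov-Hausdorff sense as $r\to0$. We use only the following parts of this definition. There are Borel maps $\phi_r:X\to\R^N$ such that, as $r\to0$:
\begin{enumerate}
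\item[(T1)] for each fixed $R$, we have $|\phi_r(y)-\phi_r(y')|=r^{-1}d(y,y')+o(1)$ uniformly for $y,y'\in B(x,Rr)$;
\item[(T2)] the closed unit ball lies in an $o(1)$-neighbourhood of $\phi_r(B(x,r))$;
\item[(T3)] $(\phi_r)_\#\nu_r\rightharpoonup\lambda$ in duality with $C_c(\R^N)$.
\end{enumerate}
After a translation by $o(1)$ we may assume that $\phi_r(x)=0$. It makes no difference below if $\phi_r$ is defined only on a ball $B(x,R_rr)$ with $R_r\to\infty$.

Let $\mu_r$ be the image under $\phi_r$ of the probability measure $\nu_r|_{B(x,r)}$. By (T1) it is concentrated on $B(0,1+o(1))$. Any weak limit of the $\mu_r$ is therefore a probability measure on the closed unit ball, and it is at most $\lambda$ by (T3). Hence $\mu_r\rightharpoonup\lambda|_{B(0,1)}$. Writing $c=C_{p,N}^{1/p}\le1$, we obtain
\begin{equation}\label{eq:moments}
\bigg(\fint_{B(x,r)}|\xi\cdot\phi_r(y)|^p\,d\nu(y)\bigg)^{1/p}=c\,|\xi|+o(1).
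\end{equation}
This is uniform for $\xi$ in bounded subsets of $\R^N$, because the left hand side is $2$-Lipschitz in $\xi$ for small $r$.

\subsection{The two-sided slope}

\begin{definition}
The two-sided slope of a Lipschitz function $h$ is
\[
S(h)(x)=\min_{\sigma=\pm1}\ \liminf_{t\to0}\ \sup_{y\in B(x,t)}\frac{\sigma\,(h(y)-h(x))}{t}.
\]
\end{definition}

Clearly $0\le S(h)\le\Lip_a(h)$. The next lemma is a variant of the familiar facts that the lower slope and the one-sided slopes are upper gradients; see \cite[Proposition 1.11]{Che} and \cite{AGS2}.

\begin{lemma}\label{lem:S}
If $h$ is Lipschitz, then $S(h)$ is an upper gradient of $h$.
\end{lemma}

\begin{proof}
The supremum in the definition is lower semicontinuous in $x$ and left-continuous in $t$. So the lower limit may be taken over rational $t$, and $S(h)$ is Borel. Let $\gamma$ be parametrised by arc length, and let $\tau$ be an interior time at which the Lipschitz function $h\circ\gamma$ has a derivative $m$. For $|\theta|<t$ the point $\gamma(\tau+\theta)$ lies in $B(\gamma(\tau),t)$, and $h(\gamma(\tau+\theta))-h(\gamma(\tau))=m\theta+o(t)$. As $\theta$ may have either sign, $S(h)(\gamma(\tau))\ge|m|$. Now integrate in $\tau$.
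\end{proof}

\section{Bourgain-Brezis-Mironescu approach}\label{sec:proof}

We begin with the pointwise estimate, which is the only step that uses the tangents. It is stated for two functions. The case $f_1=f_2$ will identify the limit, and the general case will show that the approximating sequence is Cauchy.

\begin{proposition}\label{prop:pointwise}
Assume that $X$ has a Euclidean tangent of dimension $N$ at $x$. Given Lipschitz functions $f_1,f_2$ and $R\ge1$, set
\[
L=\max_{i=1,2}\Lip_a(f_i)(x),\qquad s=S\Big(\frac{f_1+f_2}2\Big)(x),\qquad E=2R(L-s)+\frac L{2R}.
\]
Then $0\le s\le L$, and
\begin{equation}\label{eq:pointwise}
\limsup_{r\to0}|D_rf_1(x)-cL|\le4E,\qquad \Lip(f_1-f_2)(x)\le6E.
\end{equation}
\end{proposition}

\begin{proof}
We have $0\le s\le\Lip_a(\frac{f_1+f_2}2)(x)\le L$. Put $u_i=(f_i-f_i(x))/r$. Below, $R$ is fixed and $o(1)$ refers to $r\to0$, uniformly in the points involved. By (T1) and the definition of $L$,
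\begin{equation}\label{eq:lip}
|u_i(y)-u_i(y')|\le L\,|\phi_r(y)-\phi_r(y')|+o(1)\qquad\text{for }y,y'\in B(x,Rr).
\end{equation}

By the definition of $s$, there are points $a_\pm\in B(x,Rr)$, depending on $r$, with
\[
\pm\big(u_1(a_\pm)+u_2(a_\pm)\big)\ge2Rs-o(1).
\]
Write $\phi_r(a_\pm)=Rv_\pm$, so that $|v_\pm|\le1+o(1)$. Taking $y'=x$ in \eqref{eq:lip} gives $|u_i(a_\pm)|\le RL|v_\pm|+o(1)$ for $i=1,2$. Consequently
\begin{equation}\label{eq:far}
s-o(1)\le L|v_\pm|\le L+o(1),\qquad \pm u_i(a_\pm)\ge R(2s-L)-o(1).
\end{equation}

Let $y\in B(x,r)$ and $z=\phi_r(y)$, so that $|z|\le1+o(1)$. The inequality $t\le(R^2+t^2)/(2R)$ yields
\begin{equation}\label{eq:cone}
|Rv_\pm-z|\le\frac{R^2+|Rv_\pm-z|^2}{2R}\le R-v_\pm\cdot z+\frac1{2R}+o(1).
\end{equation}
By \eqref{eq:lip}, we have $\pm u_i(y)\ge\pm u_i(a_\pm)-L|Rv_\pm-z|-o(1)$. Inserting \eqref{eq:far} and \eqref{eq:cone}, we find
\begin{equation}\label{eq:trap}
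Lv_+\cdot z-E-o(1)\le u_i(y)\le-Lv_-\cdot z+E+o(1).
\end{equation}
In particular $L(v_++v_-)\cdot z\le2E+o(1)$ for all $z\in\phi_r(B(x,r))$, and (T2) turns this into $L|v_++v_-|\le2E+o(1)$. With $\xi=Lv_+$, we thus obtain from \eqref{eq:trap} that
\begin{equation}\label{eq:linear}
\sup_{y\in B(x,r)}|u_i(y)-\xi\cdot\phi_r(y)|\le3E+o(1),\qquad i=1,2.
\end{equation}

Now $D_rf_1(x)$ is the $L^p$-mean of $|u_1|$ over $B(x,r)$. So \eqref{eq:linear}, \eqref{eq:moments} and Minkowski's inequality give $\big|D_rf_1(x)-c|\xi|\big|\le3E+o(1)$. By \eqref{eq:far}, $\big||\xi|-L\big|\le L-s+o(1)\le E+o(1)$, and the first estimate in \eqref{eq:pointwise} follows. Since $\xi$ does not depend on $i$, \eqref{eq:linear} also gives $\sup_{B(x,r)}|u_1-u_2|\le6E+o(1)$, which implies the second estimate.
\end{proof}

The doubling condition and the Poincar\'e inequality enter only through the following uniform bound. It is well known, and we include the standard telescoping proof (compare \cite{HK}).

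\begin{lemma}\label{lem:uniform}
If $X$ is doubling and satisfies \eqref{eq:PI}, then there is a constant $C_0$ such that $\|D_rh\|_p\le C_0\|\Lip(h)\|_p$ for all Lipschitz $h$ and all $r>0$.
\end{lemma}

\begin{proof}
Write $A_tw(x)=\fint_{B(x,t)}w\,d\nu$, and let $C$ denote constants depending only on $c_D$ and $c_P$. If $d(x,y)<t$, then $\nu(B(y,t))\le c_D\,\nu(B(x,t))$. Hence, by Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_XA_tw\,d\nu\le c_D\int_Xw\,d\nu\qquad\text{for }w\ge0.
\end{equation}
In particular $G_t=\big(A_{\Lambda t}(\Lip(h)^p)\big)^{1/p}$ satisfies $\|G_t\|_p\le C\|\Lip(h)\|_p$. For $d(x,y)<t$ we have $B(y,t)\subset B(x,2t)\subset B(y,4t)$, so \eqref{eq:PI} gives
\begin{equation}\label{eq:step}
|A_th(y)-A_{2t}h(x)|\le c_D^2\fint_{B(x,2t)}|h-A_{2t}h(x)|\,d\nu\le Ct\,G_{2t}(x).
\end{equation}
Take $y=x$ and sum over $t=r/2,r/4,\dots$. As $A_th\to h$ pointwise, the function $H=|h-A_rh|$ satisfies $\|H\|_p\le Cr\|\Lip(h)\|_p$. Two more uses of \eqref{eq:step}, with $t=r$, show that
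\[
|h(y)-h(x)|\le H(y)+H(x)+Cr\,G_{2r}(x)\qquad\text{for }y\in B(x,r).
\]
Therefore $rD_rh\le(A_r(H^p))^{1/p}+H+Cr\,G_{2r}$. Take $L^p$ norms and apply \eqref{eq:fubini}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $(X,d,\nu)$ be complete, separable and doubling, with a $(1,p)$-Poincar\'e inequality. Assume that $X$ has a Euclidean tangent of dimension $N$ at $\nu$-a.e.\ point. If $f\in W^{1,p}(X,d,\nu)$, then $D_rf\to C_{p,N}^{1/p}|\nabla f|_{*,p}$ in $L^p(X,\nu)$ as $r\to0$. In particular,
\[
\lim_{r\to0}\frac1{r^p}\int_X\fint_{B(x,r)}|f(x)-f(y)|^p\,d\nu(y)\,d\nu(x)=C_{p,N}\Ch_p(f).
\]
\end{theorem}

\begin{proof}
Put $g=|\nabla f|_{*,p}$ and take $f_n$ from Theorem \ref{thm:AGS}(a). Passing to a subsequence, we may assume that $f_n\to f$ a.e. Fix $R\ge1$. Let $L_{nm}$, $s_{nm}$, $E_{nm}$ be the quantities of Proposition \ref{prop:pointwise} for the pair $f_n,f_m$, regarded as functions of $x$.

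As $n,m\to\infty$, we have $L_{nm}\to g$ and $(f_n+f_m)/2\to f$ in $L^p$. Lemma \ref{lem:S} and Theorem \ref{thm:AGS}(b) give $\liminf\|s_{nm}\|_p\ge\|g\|_p$. Since $0\le s_{nm}\le L_{nm}$, it follows that
\[
\|L_{nm}-s_{nm}\|_p^p\le\|L_{nm}\|_p^p-\|s_{nm}\|_p^p\longrightarrow0.
\]
Thus the numbers $\delta_n=\sup_{m\ge n}\|E_{nm}\|_p$ satisfy
\begin{equation}\label{eq:delta}
\limsup_{n\to\infty}\delta_n\le\frac{\|g\|_p}{2R}.
\end{equation}

By Fatou's lemma, Lemma \ref{lem:uniform} and the second estimate in \eqref{eq:pointwise}, for every $r>0$ we have
\begin{equation}\label{eq:tail}
\|D_r(f-f_n)\|_p\le\liminf_{m\to\infty}\|D_r(f_m-f_n)\|_p\le6C_0\delta_n.
\end{equation}
For fixed $n$ and $r\le1$, the functions $D_rf_n$ and $L_{nn}$ are bounded by the Lipschitz constant of $f_n$ and vanish outside a fixed bounded set. So the reverse Fatou lemma and the first estimate in \eqref{eq:pointwise} give
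\begin{equation}\label{eq:head}
\limsup_{r\to0}\|D_rf_n-cL_{nn}\|_p\le4\delta_n.
\end{equation}
Finally, $|D_rf-D_rf_n|\le D_r(f-f_n)$ by Minkowski's inequality. Together with \eqref{eq:tail} and \eqref{eq:head}, this shows that
\[
\limsup_{r\to0}\|D_rf-cg\|_p\le(6C_0+4)\,\delta_n+\|L_{nn}-g\|_p.
\]
Let $n\to\infty$ using \eqref{eq:delta}, and then let $R\to\infty$. We conclude that $D_rf\to cg$ in $L^p$. The stated formula is the resulting convergence $\|D_rf\|_p^p\to c^p\|g\|_p^p$.
\end{proof}

\section{Comments and extensions}\label{sec:comments}

\subsection{Comparison with the original proof}

The equivalence of the definitions of the Sobolev space belongs to the setting of \cite{Gor} as well. The argument there also needs the following results.
\begin{enumerate}
\item Blow-ups of Lipschitz functions are generalised linear, and generalised linear functions on $\R^N$ are affine \cite[Theorems 10.2 and 8.11]{Che}.
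\item For Lipschitz $f$, one has $\Lip(f)=|\nabla f|_{*,p}$ a.e.\ \cite{Che}.
\item Lipschitz functions are dense in the Sobolev norm, which is taken from \cite{ACdM} along with reflexivity.
\item Sobolev functions have Haj\l{}asz gradients in $L^p$, which is obtained through the Keith-Zhong theorem \cite{KZ}.
\end{enumerate}
None of these is used above. Proposition \ref{prop:pointwise} takes the place of the first three, and Lemma \ref{lem:uniform} that of the fourth. We also never form a blow-up limit of a function, and need no Lebesgue points, maximal functions or covering theorems.

The shorter route does not reproduce two further statements of \cite{Gor}. One is the almost everywhere convergence of $D_rf$ for Lipschitz $f$, an intermediate step that we bypass. The other is the variant for Heisenberg tangents, to which the Euclidean inequality \eqref{eq:cone} does not apply.

\subsection{Spaces with varying dimension}

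The proof never compares the tangents at two different points, so the dimension need not be constant.

\begin{corollary}
In Theorem \ref{thm:main}, assume only that at $\nu$-a.e.\ $x$ the tangent is Euclidean of some dimension $N(x)\ge1$. Then
\[
\lim_{r\to0}\int_X(D_rf)^p\,d\nu=\int_XC_{p,N(x)}\,|\nabla f|_{*,p}^p(x)\,d\nu(x).
\]
\end{corollary}

\begin{proof}
By (T1) and the convergence $\mu_r\rightharpoonup\lambda|_{B(0,1)}$, the ratio $\nu(B(x,r/2))/\nu(B(x,r))$ tends to $2^{-N(x)}$ for a.e.\ $x$. Hence $c(x)=C_{p,N(x)}^{1/p}$ is a measurable function with values in $[0,1]$. The proof of Theorem \ref{thm:main} applies with this function in place of the constant $c$.
\end{proof}

\end{document}
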